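\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\odelta}{\overline{\delta}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\oU}{\overline{U}}
\newcommand{\cg}{\widetilde{g}}

\begin{document}

\title[Bifurcation for a boundary Yamabe-type problem]{Bifurcation for a fully nonlinear boundary Yamabe-type problem via the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Case, Moreira and Wang proved that a family of metrics with vanishing $\sigma_k$-curvature and constant boundary $H_k$-curvature bifurcates whenever the index of its Jacobi operator jumps. We give a short and elementary proof. Prescribing finitely many moments of the boundary measure reduces the problem to finding critical points of a function on $\bR^N$. These are then found with the Brouwer degree, for jumps of either parity. No abstract bifurcation theorem is used, and the subsolution hypothesis of the original statement is not needed.
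\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A conformal class can contain many metrics of constant scalar curvature. Schoen~\cite{Schoen} exhibited such classes on $S^1\times S^{n-1}$, and de Lima, Piccione and Zedda~\cite{LPZ} produced many more by following a family of known solutions until its Morse index changes. C\'ardenas D\'iaz~\cite{Diaz} applied the same strategy to Escobar's problem~\cite{Escobar} of finding scalar flat metrics whose boundary has constant mean curvature.

Escobar's problem has a fully nonlinear counterpart. Let $X^{n+1}$ be a compact manifold, each of whose components has nonempty boundary, and set $M^n:=\partial X$. The $\sigma_k$-curvature of Viaclovsky~\cite{Viaclovsky} and the $H_k$-curvature of S.\ Chen~\cite{Chen} generalize the scalar and mean curvatures, and one looks in a given conformal class for solutions of
\begin{equation}
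\label{eqn:problem}
\begin{cases}
\sigma_k^g=0, & \text{in $X$},\\
H_k^g=\text{const}, & \text{on $M$}.
\end{cases}
\end{equation}
Solutions are sought in the closure of the cone $\Gamma_k^+$ of conformal metrics with $\sigma_1,\dotsc,\sigma_k>0$. A metric $h$ on $M$ is \emph{$k$-admissible} if it is induced by an element of $\Gamma_k^+$. Its \emph{nonlocal curvature} $\mH_k^h$ is then, by definition, the $H_k$-curvature of the $\sigma_k$-flat metric in $\overline{\Gamma_k^+}$ which induces $h$; see~\cite{Guan,CW} for the existence and uniqueness of this extension.

Case, Moreira and Wang~\cite{CMW} proved the following bifurcation theorem and used it to construct conformal classes with several solutions of~\eqref{eqn:problem} for $k=2,3$. Shan~\cite{Shan} later applied it with $k=4$. The tensors $T_{k-1},S_{k-1}$ and the Jacobi operator are defined in Section~\ref{sec:bg}.

\begin{thm}
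\label{thm:main}
Let $k,j\in\bN$ with $j\geq4$, and let $\alpha\in(0,1)$. Let $\{g_s\}_{s\in[a,b]}$ be a smooth family of smooth solutions of~\eqref{eqn:problem}, locally conformally flat if $k\geq3$, whose boundary metrics $h_s$ have unit volume. Assume that:
\begin{enumerate}
\item $g_s\in\overline{\Gamma_k^+}$ for all $s$;
\item either $k=1$, or $T_{k-1}^{g_s}>0$ and $S_{k-1}^{g_s}>0$ for all $s$; and
\item the Jacobi operators of $g_a$ and $g_b$ are nondegenerate and have different indices.
\end{enumerate}
Then the family has a bifurcation instant $s_\ast\in(a,b)$. That is, there are $s_\ell\to s_\ast$ and $w_\ell\to0$ in $C^{j,\alpha}(X)$, with $w_\ell|_M\not\equiv0$, such that $e^{2w_\ell}g_{s_\ell}$ lies in $\overline{\Gamma_k^+}$, solves~\eqref{eqn:problem}, and gives $M$ unit volume. Moreover, $h_{s_\ell}$ and $e^{2w_\ell}h_{s_\ell}$ are distinct $k$-admissible unit volume $C^{j,\alpha}$-metrics in $[h_{s_\ell}]$ with constant $\mH_k$-curvature.
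\end{thm}

This is \cite[Theorem~1.1]{CMW}, with its conclusion in the precise form in which it is restated and proved in~\cite[Theorem~5.5]{CMW}. We have dropped the assumption that $h_s$ is $k$-admissible, which turns out to be automatic.

One word of the original statement needs comment. The introduction of~\cite{CMW} calls the two boundary metrics nonisometric, and then explains that the conclusion is the existence of a bifurcation instant. What this gives, there and here, is two metrics which are not constant multiples of one another. No diffeomorphism relates them if every conformal diffeomorphism of $(M,h_{s_\ell})$ is an isometry. This is the case when the Weyl tensor of $h_{s_\ell}$ has nonzero constant norm, as it does for the products of a sphere with a sphere or a hyperbolic manifold in~\cite[Section~6]{CMW}. Without such a condition, neither paper excludes that a conformal diffeomorphism carries one metric to the other.

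The proof in~\cite{CMW} studies the nonlocal equation $\mH_k^h=\text{const}$. It builds a Banach manifold of boundary metrics from the theory of the degenerate Dirichlet problem, derives the Fredholm property of the nonlocal linearization from the estimates of Agmon, Douglis and Nirenberg~\cite{ADN}, and then invokes the fiberwise bifurcation theorem of~\cite{LPZ}. That theorem rests on work of Smoller and Wasserman~\cite{SW}, and hence on the Conley index.

Our proof replaces all of this by two direct arguments. First, we prescribe the integrals of finitely many functions $1,\phi_1,\dotsc,\phi_N$ against the boundary measure, and require only that $H_k$ be a linear combination of these functions. The implicit function theorem solves this local problem. A single application of Green's formula shows that the coefficients of $\phi_1,\dotsc,\phi_N$ form the gradient of a function $f_s$ on $\bR^N$ and identifies its Hessian. Second, we detect a jump in the Morse index of $f_s$ with the Brouwer degree. The degree of $\nabla f_s$ sees only the parity of the index, so we use instead a map built from the gradient flow of $f_s(x)-f_s(y)$. Apart from the known first variation of $(\sigma_k;H_k)$, only textbook results are quoted.

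Several ingredients have earlier sources. The first argument is a form of Lyapunov--Schmidt reduction, performed over the whole parameter interval as in~\cite{FPR,PW}. The finite-dimensional statement, Proposition~\ref{prop:morse}, is classical, and is usually deduced from the continuation of the Conley index or of critical groups; see~\cite{CL,Conley,Kielhofer,MW,PW}. Our proof of it borrows the time-dependent gradient flow from continuation in Morse homology (e.g.\ \cite{RV}) and a barrier in the style of Gromoll and Meyer~\cite{GM}. The pairing of $f_s$ with $-f_s$ reflects the duality between the Conley indices of a flow and its reverse~\cite{Cornea,McCord}. We have not found the resulting degree argument in the literature.

The remaining sections proceed as follows.

In Section~\ref{sec:bg} we recall the first variation of $(\sigma_k;H_k)$ and define the Jacobi operator.

In Section~\ref{sec:reduction} we reduce~\eqref{eqn:problem} to finite dimensions.

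In Section~\ref{sec:morse} we give the degree argument.

In Section~\ref{sec:bifurcation} we combine these results to prove Theorem~\ref{thm:main}.

\section{The $H_k$-curvature and the Jacobi operator}
\label{sec:bg}

Let $g$ be a metric on $X$ with Schouten tensor $P$. Denote by $h$, $dA_g$, $\eta$ and $A$ the induced metric, volume element, outward unit normal and second fundamental form of $M$. Bars indicate operators on $(M,h)$, and $\delta$ is the divergence. The curvature $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues of $g^{-1}P$, and
\[ T_{k-1}:=\sum_{i=0}^{k-1}(-1)^i\sigma_{k-1-i}\,(g^{-1}P)^i \]
is its Newton tensor. On $M$, let $\sigma_{p,i}$ and $T_{p,i}$ be the polarizations of $\sigma_p$ and $T_p$, evaluated on $i$ copies of $h^{-1}P|_{TM}$ and $p-i$ copies of $h^{-1}A$. Then
\begin{align*}
H_k&:=\sum_{i=0}^{k-1}\frac{(2k-i-1)!\,(n+1-2k+i)!}{i!\,(n+1-k)!\,(2k-2i-1)!!}\,\sigma_{2k-i-1,i},\\
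S_{k-1}&:=\sum_{i=0}^{k-2}\frac{(2k-i-3)!\,(n+2-2k+i)!}{i!\,(n+1-k)!\,(2k-2i-3)!!}\,T_{2k-i-3,i}.
\end{align*}
We identify $T_{k-1}$ and $S_{k-1}$ with symmetric bilinear forms. In particular, $T_0=g$, $S_0=0$, and $H_1$ is the mean curvature. Set $m:=\min\{k,2\}$. Up to powers of $e^w$, the curvatures $\sigma_k$ and $H_k$ of $e^{2w}g$ are polynomials in the derivatives of $w$ of order at most $2$ and $m$, respectively. They therefore define a smooth map
\[ C^{j,\alpha}(X)\to C^{j-2,\alpha}(X)\times C^{j-m,\alpha}(M). \]
Its derivative is given by the following result of Case and Wang, which builds on~\cite{Chen,Viaclovsky}.

\begin{lem}[{\cite[Lemma~2.2]{CW}}]
\label{lem:variation}
Suppose that $k\leq2$ or that $g$ is locally conformally flat. Then
\[ \frac{\partial}{\partial t}\Big|_{t=0}\sigma_k^{e^{2tv}g}=L_gv-2k\sigma_k^gv,\qquad \frac{\partial}{\partial t}\Big|_{t=0}H_k^{e^{2tv}g}=B_gv \]
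for all $v\in C^\infty(X)$, where
\begin{align*}
L_gv&:=-\delta\bigl(T_{k-1}(\nabla v)\bigr),\\
B_gv&:=T_{k-1}(\eta,\nabla v)-\odelta\bigl(S_{k-1}(\onabla v)\bigr)-(2k-1)H_kv.
\end{align*}
\end{lem}

By approximation in $C^3$, these formulas remain valid for $v\in C^{j,\alpha}(X)$ and for the metrics $e^{2w}g$ with $w\in C^{j,\alpha}(X)$. Integrating by parts, we see that the bilinear form
\begin{equation}
\label{eqn:green}
\begin{split}
Q_g(u,v)&:=\int_Xu\,L_gv+\oint_Mu\,B_gv\\
&=\int_XT_{k-1}(\nabla u,\nabla v)+\oint_M\Bigl(S_{k-1}(\onabla u,\onabla v)-(2k-1)H_kuv\Bigr)
\end{split}
\end{equation}
is symmetric. All integrals here are taken with respect to $g$.

From now on $\{g_s\}$ is as in Theorem~\ref{thm:main}, and a subscript $s$ refers to $g_s$. Thus $T_{k-1}>0$ and $S_{k-1}\geq0$ for every $k$. Let $\sT_s\subset C^{j,\alpha}(M)$ be the space of functions with mean zero with respect to $dA_s$. Given $\phi\in\sT_s$, let $v_\phi$ solve the Dirichlet problem $L_sv_\phi=0$, $v_\phi|_M=\phi$. The \emph{Jacobi operator}, written $D\mathcal{F}^{g_s}$ in~\cite{CMW}, is
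\[ J_s\phi:=B_sv_\phi. \]
By~\eqref{eqn:green}, the function $J_s\phi$ again has mean zero, and
\[ \langle\phi,J_s\psi\rangle:=\oint_M\phi\,J_s\psi\,dA_s=Q_s(v_\phi,v_\psi). \]
The \emph{index} of $J_s$ is the number of its negative eigenvalues on functions of mean zero, counted with multiplicity. It is \emph{nondegenerate} if zero is not such an eigenvalue.

This is a standard eigenvalue problem of Steklov type. For large $C$, it follows from~\eqref{eqn:green} and the trace theorem that $\langle\phi,(J_s+C)\phi\rangle$ is comparable to the squared norm of $H^{m/2}(M)$, which embeds compactly in $L^2(M)$. So the spectrum is discrete, and the eigenfunctions are smooth by elliptic regularity. By the min-max principle, the index is the largest dimension of a subspace of $\sT_s$ on which $\langle\phi,J_s\phi\rangle$ is negative definite.

\section{Reduction to finite dimensions}
\label{sec:reduction}

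In this section we show that solutions of~\eqref{eqn:problem} near $g_s$ arise from critical points of a function of finitely many variables.

\begin{thm}
\label{thm:reduction}
There are a ball $D\subset\bR^N$ centered at $0$, a smooth map $w\colon[a,b]\times D\to C^{j,\alpha}(X)$, and a smooth family of functions $f_s\colon D\to\bR$ such that $w(s,0)=0$, $f_s(0)=0$, $\nabla f_s(0)=0$, and:
\begin{enumerate}
\item the metric $e^{2w(s,\xi)}g_s$ is $\sigma_k$-flat and gives $M$ unit volume, and $w(s,\xi)|_M\not\equiv0$ if $\xi\neq0$;
\item this metric has constant $H_k$-curvature if $\nabla f_s(\xi)=0$; and
\item the Hessian $\nabla^2f_s(0)$ has the same index as $J_s$, and is nondegenerate if $J_s$ is.
\end{enumerate}
\end{thm}

Fix linearly independent smooth functions $\phi_0=1,\phi_1,\phi_2,\dotsc$ on $M$ whose span is dense in $L^2(M)$. The integer $N$ is chosen so that $Q_s$ is positive once the moments against $\phi_0,\dotsc,\phi_N$ vanish.

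\begin{lem}
\label{lem:positive}
There is an $N\geq1$ such that, for all $s\in[a,b]$, it holds that $Q_s(v,v)>0$ whenever $0\neq v\in C^{j,\alpha}(X)$ and $\oint_Mv\phi_i\,dA_s=0$ for $0\leq i\leq N$.
\end{lem}

\begin{proof}
Otherwise there is a counterexample $(s_N,v_N)$ for each $N$. Since $T_{k-1}>0$, we have $v_N|_M\not\equiv0$, and so we may assume that $\oint_Mv_N^2\,dA_{s_N}=1$. Then~\eqref{eqn:green} bounds $\int_X|\nabla v_N|^2$ uniformly, and hence $(v_N)$ is bounded in $H^1(X)$. The trace map $H^1(X)\to L^2(M)$ is compact. Along a subsequence, therefore, $s_N\to s$ and $v_N|_M$ converges in $L^2(M)$. The limit has unit norm and is orthogonal to every $\phi_i$ in $L^2(dA_s)$, which is impossible.
\end{proof}

Fix this $N$, and set $Y:=C^{j-2,\alpha}(X)\times C^{j-m,\alpha}(M)\times\bR^{N+1}$.

\begin{lem}
\label{lem:iso}
For each $s\in[a,b]$, the map
\begin{equation}
\label{eqn:linear}
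(v,\mu)\mapsto\Bigl(L_sv,\ B_sv-\sum_{i=0}^N\mu_i\phi_i,\ \Bigl(\oint_Mv\phi_i\,dA_s\Bigr)_{i=0}^N\Bigr)
\end{equation}
is an isomorphism from $C^{j,\alpha}(X)\times\bR^{N+1}$ onto $Y$.
\end{lem}

\begin{proof}
Set $B'v:=\eta v+v$ if $k=1$, and $B'v:=-\odelta(S_{k-1}(\onabla v))+v$ if $k\geq2$. The map $(v,\mu)\mapsto(L_sv,B'v,\mu)$ is an isomorphism by classical Schauder theory~\cite[Chapter~6]{GT}. Indeed, if $k=1$ this is the Robin problem for the Laplacian. If $k\geq2$, then $B'$ is an invertible elliptic operator on the closed manifold $M$, so one first solves for $v|_M$ and then solves a Dirichlet problem for $L_s$.

The operator $B_s-B'$ has order at most $m-1$, and so is compact from $C^{j,\alpha}(X)$ to $C^{j-m,\alpha}(M)$. The remaining terms have finite rank. Thus~\eqref{eqn:linear} is a compact perturbation of an isomorphism, and it suffices to show that it is injective. If $(v,\mu)$ is in its kernel, then
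\[ Q_s(v,v)=\sum_{i=0}^N\mu_i\oint_Mv\phi_i\,dA_s=0. \]
Lemma~\ref{lem:positive} gives $v=0$, and then $\mu=0$ by linear independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Given $s\in[a,b]$ and $\xi=(\xi_1,\dotsc,\xi_N)$, set $\xi_0:=0$ and consider the system
\begin{equation}
\label{eqn:moments}
\begin{cases}
\sigma_k^g=0, & \text{in $X$},\\[2pt]
H_k^g=\sum_{r=0}^N\lambda_r\phi_r, & \text{on $M$},\\[2pt]
\frac1n\oint_M(e^{nw}-1)\phi_r\,dA_s=\xi_r, & 0\leq r\leq N,
\end{cases}
\end{equation}
for $(w,\lambda)\in C^{j,\alpha}(X)\times\bR^{N+1}$, where $g:=e^{2w}g_s$. When $\xi=0$, it has the solution $w=0$, $\lambda=(H_k^{g_s},0,\dotsc,0)$, and its linearization there is~\eqref{eqn:linear}. Apply the implicit function theorem along this compact curve of solutions. We obtain a ball $D$ and a smooth family of solutions $w(s,\xi),\lambda(s,\xi)$ on $[a,b]\times D$ which extends the curve. Since $dA_g=e^{nw}dA_s$, assertion~(1) follows from~\eqref{eqn:moments}.

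Fix $(s,\xi)$ and set $v_i:=\partial w/\partial\xi_i$ for $1\leq i\leq N$. Differentiating~\eqref{eqn:moments} with Lemma~\ref{lem:variation} yields
\begin{equation}
\label{eqn:differentiated}
L_gv_i=0,\qquad B_gv_i=\sum_{r=0}^N\frac{\partial\lambda_r}{\partial\xi_i}\phi_r,\qquad \oint_Mv_i\phi_r\,dA_g=\delta_{ir}\quad(0\leq r\leq N).
\end{equation}
Inserting this into the definition of $Q_g$ gives
\begin{equation}
\label{eqn:key}
Q_g(v_r,v_i)=\frac{\partial\lambda_r}{\partial\xi_i},\qquad 1\leq i,r\leq N.
\end{equation}
The left-hand side is symmetric in $i$ and $r$. By the Poincar\'e lemma, the function
\[ f_s(\xi):=\int_0^1\sum_{i=1}^N\xi_i\lambda_i(s,t\xi)\,dt \]
satisfies $\nabla f_s=(\lambda_1,\dotsc,\lambda_N)$. In particular $\nabla f_s(0)=0$, and $H_k^g=\lambda_0$ wherever $\nabla f_s=0$. This proves~(2).

Now take $\xi=0$ and set $\psi_i:=v_i|_M$, so that $v_i=v_{\psi_i}$. The last identity in~\eqref{eqn:differentiated} shows that the $\psi_i$ are linearly independent and that $\sT_s=V\oplus W$, where
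\[ V:=\operatorname{span}\{\psi_1,\dotsc,\psi_N\},\qquad W:=\Bigl\{\phi\in\sT_s:\oint_M\phi\phi_r\,dA_s=0\text{ for }0\leq r\leq N\Bigr\}. \]
Consider the form $\langle\phi,J_s\psi\rangle$. The summands are orthogonal for it by the middle identity in~\eqref{eqn:differentiated}. It is positive definite on $W$ by Lemma~\ref{lem:positive}, and its matrix on $V$ is $\nabla^2f_s(0)$ by~\eqref{eqn:key}. Hence $J_s$ and $\nabla^2f_s(0)$ have the same index. Moreover, a nonzero null vector of $\nabla^2f_s(0)$ gives a nonzero $\psi\in V$ such that $J_s\psi$ is orthogonal to $\sT_s$. As $J_s\psi$ has mean zero, it vanishes. This proves~(3).
\end{proof}

\section{Invariance of the Morse index}
\label{sec:morse}

We next show that the Morse index of a critical point cannot change while that point remains uniformly isolated.

\begin{prop}
\label{prop:morse}
Let $\{f_s\}_{s\in[a,b]}$ be a smooth family of functions on a neighborhood of $0\in\bR^N$. Suppose that, for every $s$, we have $f_s(0)=0$ and $0$ is the only critical point of $f_s$ in this neighborhood. If $\nabla^2f_a(0)$ and $\nabla^2f_b(0)$ are nondegenerate, then they have the same index.
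\end{prop}

We use three standard properties of the Brouwer degree at the value $0$; see~\cite[Chapters~1 and~2]{Lloyd}. A linear isomorphism has degree $\pm1$ on a neighborhood of the origin. A smooth map whose Jacobian determinant vanishes identically has degree zero. Finally, if $\Omega\subset[a,b]\times\bR^N$ is bounded and relatively open, and $\Phi\colon\overline\Omega\to\bR^N$ is continuous with no zero on $\overline\Omega\setminus\Omega$, then the degree of $\Phi(s,\cdot)$ on the slice $\Omega_s$ is independent of $s$.

The idea is to deform a linear isomorphism, along a gradient flow, into a product of two maps whose dimensions match only if the indices agree.

\begin{proof}
Let $p$ and $q$ be the indices at $a$ and $b$. By the Morse lemma, we may choose coordinates $x=(x_-,x_+)\in\bR^q\times\bR^{N-q}$ in which
\[ f_b(x)=|x_+|^2-|x_-|^2 \]
near $0$. Multiplying by a cutoff function equal to one near $0$, we may assume that the $f_s$ are defined on $\bR^N$ and supported in a fixed compact set. Let $E^-$ and $E^+$ be the negative and positive spectral subspaces of $\nabla^2f_a(0)$, of dimensions $p$ and $N-p$. Set
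\[ F_s(x,y):=f_s(x)-f_s(y),\qquad E:=E^-\times E^+. \]
The Hessian of $F_a$ at $0$ is negative definite on $E$. We can therefore choose an open ball $U\subset\bR^{2N}$ centered at $0$ so small that $F_a<0$ on $(E\cap\oU)\setminus\{0\}$, that $\nabla F_s\neq0$ on $\oU\setminus\{0\}$ for all $s$, and that the formula for $f_b$ holds at $x$ and $y$ whenever $(x,y)\in\oU$.

For $\zeta\in E$ and a constant $\kappa>0$, let $z(t)=(x(t),y(t))$, $t\in[a,b]$, solve
\[ z'(t)=-\kappa\nabla F_t(z(t)),\qquad z(a)=\zeta. \]
We claim that, if $\kappa$ is large enough, then for all $\zeta\in E$ and $s\in[a,b]$,
\begin{equation}
\label{eqn:barrier}
\text{if $z([a,s])$ lies in $\oU$ and meets $\partial U$, then $F_s(z(s))<0$.}
\end{equation}

To see this, take a smooth function $\rho\geq0$ which vanishes near $0$ and is a positive constant on $\partial U$. After multiplying $\rho$ by a small positive number, we have
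\[ |\nabla\rho|\leq\tfrac12|\nabla F_t|\ \text{ on $\oU$ for all $t$},\qquad F_a+\rho\leq0\ \text{ on $E\cap\oU$}. \]
Write $\rho|_{\partial U}=2\varepsilon$. Along a trajectory in $\oU$, the derivatives of $F_t$ and of $F_t+\rho$ are both at most
\begin{equation}
\label{eqn:decrease}
\partial_tF_t-\tfrac\kappa2|\nabla F_t|^2.
\end{equation}
The set of $(t,z)\in[a,b]\times\oU$ where $F_t+\rho=\varepsilon$ or $F_t=-\varepsilon$ is compact and avoids $z=0$. Fix $\kappa$ so large that~\eqref{eqn:decrease} is negative on this set. Then each of the inequalities
\[ F_t+\rho<\varepsilon,\qquad F_t<-\varepsilon, \]
once satisfied, persists for as long as the trajectory stays in $\oU$. The first holds at $t=a$. It implies the second at any time when $z(t)\in\partial U$. This proves~\eqref{eqn:barrier}.

Now set
\[ \Omega:=\{(s,\zeta)\in[a,b]\times E: z([a,s])\subset U\},\qquad \Phi_s(\zeta):=x(s)-y(s). \]
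The set $\Omega$ is bounded and relatively open, and by~\eqref{eqn:barrier} we have $F_s(z(s))<0$ on $\overline\Omega\setminus\Omega$. Since $F_s$ vanishes on the diagonal, $\Phi$ has no zero there. The map $\Phi_a\colon E^-\times E^+\to\bR^N$ is a linear isomorphism, and $\Omega_a=E\cap U$. Therefore
\[ \deg(\Phi_b,\Omega_b,0)=\deg(\Phi_a,\Omega_a,0)=\pm1. \]

Finally, write $(x,y):=z(b)$ and define, for $\tau\in[0,1]$,
\[ \Psi_\tau(\zeta):=(x_--\tau y_-,\ \tau x_+-y_+). \]
Then $\Psi_1=\Phi_b$. At a zero of $\Psi_\tau$ in $\overline{\Omega_b}$,
\[ F_b(x,y)=(1-\tau^2)\bigl(|x_+|^2+|y_-|^2\bigr)\geq0, \]
so this zero does not lie on $\partial\Omega_b$. Hence $\Psi_0=(x_-,-y_+)$ has degree $\pm1$ on $\Omega_b$. But the equations for $x(t)$ and $y(t)$ are decoupled, so $\Psi_0$ is the product of a map $E^-\to\bR^q$ and a map $E^+\to\bR^{N-q}$. Its differential has rank at most
\[ \min\{p,q\}+\min\{N-p,N-q\}=N-|p-q| \]
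at every point. As the degree is nonzero, $p=q$.
\end{proof}

\section{The bifurcation theorem}
\label{sec:bifurcation}

Before proving Theorem~\ref{thm:main}, we check that $\sigma_k$-flat metrics near the given family satisfy the cone condition.

\begin{lem}
\label{lem:cone}
Let $s_0\in[a,b]$. If $(s,w)$ is close enough to $(s_0,0)$ in $[a,b]\times C^{j,\alpha}(X)$ and $g=e^{2w}g_s$ is $\sigma_k$-flat, then $g\in\overline{\Gamma_k^+}$, $T_{k-1}^g>0$, and $g|_{TM}$ is $k$-admissible.
\end{lem}

\begin{proof}
For the metric $g_{s_0}$ we have $(n+2-k)\sigma_{k-1}=\tr T_{k-1}>0$. Since $g_{s_0}\in\overline{\Gamma_k^+}$, Maclaurin's inequalities give $\sigma_i>0$ for all $i<k$. Let $u\in C^\infty(X)$ solve $L_{s_0}u=1$, $u|_M=0$. The inequalities
\[ \sigma_1^g,\dotsc,\sigma_{k-1}^g>0,\qquad T_{k-1}^g>0,\qquad L_gu>0 \]
hold for $g=g_{s_0}$, and hence for $(s,w)$ near $(s_0,0)$. If also $\sigma_k^g=0$, then Lemma~\ref{lem:variation} gives $\sigma_k^{e^{2tu}g}=tL_gu+O(t^2)$. Thus $e^{2tu}g\in\Gamma_k^+$ for small $t>0$. These metrics induce $g|_{TM}$ on $M$ and converge to $g$ in $C^{j,\alpha}$ as $t\to0$.
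\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w$ and $f_s$ be as in Theorem~\ref{thm:reduction}. The Hessians $\nabla^2f_a(0)$ and $\nabla^2f_b(0)$ are nondegenerate and have different indices. Applying Proposition~\ref{prop:morse} on smaller and smaller balls, we find $s_\ell\in[a,b]$ and $\xi^{(\ell)}\neq0$ such that
\[ \xi^{(\ell)}\to0,\qquad \nabla f_{s_\ell}(\xi^{(\ell)})=0. \]
After passing to a subsequence, $s_\ell\to s_\ast$ and $\xi^{(\ell)}/|\xi^{(\ell)}|$ converges. By Taylor's formula, its limit is a unit vector in the kernel of $\nabla^2f_{s_\ast}(0)$. Hence $s_\ast\in(a,b)$.

Set $w_\ell:=w(s_\ell,\xi^{(\ell)})$ and $\cg_\ell:=e^{2w_\ell}g_{s_\ell}$. By Theorem~\ref{thm:reduction}, we have $w_\ell\to0$ in $C^{j,\alpha}(X)$ and $w_\ell|_M\not\equiv0$, and $\cg_\ell$ is a solution of~\eqref{eqn:problem} which gives $M$ unit volume. Discard finitely many $\ell$. By Lemma~\ref{lem:cone}, both $g_{s_\ell}$ and $\cg_\ell$ lie in $\overline{\Gamma_k^+}$ and induce $k$-admissible metrics on $M$. They are therefore the extensions which define the $\mH_k$-curvatures of $h_{s_\ell}$ and $e^{2w_\ell}h_{s_\ell}$, and so both of these curvatures are constant.
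\end{proof}

\end{document}
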